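\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\calP}{\mathcal{P}}

\title{Minimum-Link Paths among $h$ Obstacles\\ in $O(n+h^2\alpha^2(h)\log h)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-link paths with unrestricted orientations in a polygonal domain with $n$ vertices and $h$ holes. The best known algorithm, due to Mitchell, Rote, and Woeginger, takes time nearly quadratic in $n$. Mitchell, Polishchuk, Sysikaski, and Wang asked whether the quadratic term can be made to depend on $h$ alone. We show that it can. We give a deterministic algorithm that finds an exact minimum-link path in $O(n+h^2\alpha^2(h)\log h)$ time on the real RAM, where $\alpha$ is the inverse Ackermann function. The method also finds minimum-link paths from one source to $m$ targets in $O(n+(h+m)^2\log^3(h+m))$ time, and to all vertices in $O((n^{3/2}+nh)\log^3 n)$ time.
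\end{abstract}

\section{Introduction}

If a route is charged for its turns instead of its length, the cheapest route is one with the fewest edges. This cost arises in motion planning, line-of-sight communication, and curve simplification. Let $\calP$ be a polygonal domain with $n$ vertices and $h$ holes. The \emph{link distance} between two points $s,t\in\calP$ is the least number of edges, or \emph{links}, of a polygonal path from $s$ to $t$ in $\calP$. A path that attains it is a \emph{minimum-link path}. In this paper, both the links and the edges of $\calP$ may have arbitrary orientations.

\subsection{Previous Work}

In a simple polygon the problem can be solved in linear time \cite{Suri,Ghosh}. Hershberger and Snoeyink \cite{HSn} solved it within a given homotopy class. Trying all relevant classes is efficient for a constant number of holes, but the cost is exponential in $h$.

For general domains, Mitchell, Rote, and Woeginger \cite{MRW} gave an $O(E\alpha(n)\log^2n)$-time algorithm, where $E$ is the size of the visibility graph. They also extended it to a tree of paths to all vertices. Since $E$ can be $\Theta(n^2)$ for any $h$, their bound is nearly quadratic however few holes there are. With a faster subroutine \cite{AGR}, the worst-case bound for one path is $O(n^2\alpha^2(n)\log n)$ \cite{MPS}. In subquadratic time, Mitchell, Polishchuk, and Sysikaski \cite{MPS} obtained an $O(\sqrt h)$-approximation. Two-point queries were studied recently in \cite{HP}.

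It is 3SUM-hard to decide whether the link distance is three \cite{MPS}. The hard domains consist of three parallel barriers with narrow gaps, and they have $h=\Theta(n)$. The 3SUM hypothesis has since been refuted \cite{AV}. However, Fischer \cite{Fischer} observed that reductions of this kind also work with more barriers, and then rest on the conjectured hardness of detecting arithmetic progressions of four or more terms. One should therefore still expect a quadratic dependence on $h$.

For rectilinear paths in rectilinear domains, Mitchell, Polishchuk, Sysikaski, and Wang \cite{MPSW} improved the $O(n\log n)$ bound of Das and Narasimhan \cite{DN} to $O(n+h\log h)$, given a triangulation. Chan \cite{Chan} showed that a triangulation can be found within that time. The paper \cite{MPSW} ends by asking for a similar separation of $n$ from $h$ when orientations are unrestricted: a bound $O(f_1(n)+f_2(h))$ with $f_1$ subquadratic, where $f_2$ is expected to be at least about quadratic.

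\subsection{Our Results}

We answer this question with $f_1$ linear and $f_2$ nearly quadratic. We compute an exact minimum-link path in
\[ O\bigl(n+h^2\alpha^2(h)\log h\bigr) \]
time (Theorem~\ref{thm:main}). The bound is never worse than $O(n^2\alpha^2(n)\log n)$. It is truly subquadratic if $h=O(n^{1-\delta})$ for a constant $\delta>0$, and it is $O(n)$ if $h=O(\sqrt n/\log n)$.

For $m$ targets we obtain $O(n+(h+m)^2\log^3(h+m))$ time (Theorem~\ref{thm:many}). It follows that the link distances from $s$ to all vertices can also be found in truly subquadratic time if $h=O(n^{1-\delta})$ (Corollary~\ref{cor:all}).

The algorithms are deterministic and need no general position assumption. Like the algorithms above, they work on the real RAM. The coordinates of a minimum-link path may need many bits even in a simple polygon \cite{KS}.

\subsection{Algorithm Overview}

We illuminate $\calP$ in stages, starting from $s$ \cite{Suri}. As in \cite{MRW}, we keep only the dark cell that contains $t$, and we update it by computing one face of an arrangement of segments. Two difficulties must be overcome.

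The first is the cost of one stage. We show that every shadow boundary that can bound the cell of $t$ lies on one of $O(h^2)$ common tangents of $O(h)$ convex chains. The chains come from a corridor structure of the \emph{current dark region}, so they change from stage to stage. We trace all tangents of one chain together, in logarithmic time each. Only the resulting segments enter the arrangement, and the edges of $\calP$ do not.

The second is that there may be $\Theta(n)$ stages. We cut $\calP$ into rooms and precompute a graph that predicts, to within a constant number of links, which rooms the light can reach next. Each room then takes part in $O(1)$ stages, and the quadratic costs of all stages sum to roughly $h^2$.

Corridors and tangents between convex chains are familiar from Euclidean shortest paths \cite{Rohnert,KMM}. Corridors were brought to link distance in \cite{MPSW}. Moving bundles of rays by splitting and joining search trees follows the treatment of beams in \cite{DN,MPSW}.

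Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} gives the main scheme and proves the theorems, assuming two lemmas that are proved in Section~\ref{sec:local}. Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:pre}

The \emph{obstacles} of $\calP$ are its holes and its exterior. Their boundaries are pairwise disjoint simple polygons. The domain is closed. A segment is \emph{free} if it lies in $\calP$, and two points \emph{see} each other if the segment between them is free. We assume $s\ne t$, and we take all logarithms to be at least $1$.

Three conventions deal with degeneracies.
\begin{itemize}
\item We apply the shear $(\xi,\eta)\mapsto(\xi+\varepsilon\eta,\eta)$ for an infinitesimal $\varepsilon>0$ \cite[Section 6.3]{BCKO}. A point or line is \emph{standard} if, in the original coordinates, it does not depend on $\varepsilon$. Distinct standard points never lie on a vertical line. Each stage passes only standard objects to the next, so every geometric test takes constant time.
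\item The boundary of a region that we cut out of $\calP$ may touch itself, for example along the two sides of a lit segment. We regard the region as cut open along its boundary. A boundary point counts once for each angular sector of the region at that point.
\item Subroutines that require general position are run on infinitesimally shrunken regions and infinitesimally thickened segments, with symbolic perturbation \cite{EM}.
\end{itemize}

\subsection{Staged Illumination}

Let $V_0=\{s\}$, and let $V_{k+1}$ be the set of points that see a point of $V_k$. Thus $V_k$ consists of the points at link distance at most $k$ from $s$. It is closed, connected, and polygonal, though it may have one-dimensional parts.

A \emph{cell} of stage $k$ is a component $C$ of $\calP\setminus V_k$. Its \emph{frontier} is $\overline C\setminus C$, a subset of $V_k$. For $k\ge1$ the frontier is a union of \emph{frontier edges}.

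\begin{observation}\label{obs:cell}
Let $C$ be a cell of stage $k$.
\begin{enumerate}
\item[(a)] $C$ meets the boundary of each obstacle in a connected set.
\item[(b)] Let $k\ge1$ and let $y$ be a frontier point. The directions leading from $y$ into one sector of $C$ lie in an open half-circle. Hence a segment that reaches $y$ from $C$ cannot be prolonged in the closure of that sector.
\item[(c)] All points of $C$ sufficiently close to its frontier lie in $V_{k+1}$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) The set $\calP\setminus C$ is connected, because $V_k$ is connected and meets the closure of every other cell. Suppose that two points of $C$ on the boundary of an obstacle are separated along this boundary by two points outside $C$. Join the first two points through the interior of $C$ and also through the interior of the obstacle. The resulting Jordan curve avoids $\calP\setminus C$ and separates the other two points, a contradiction.

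(b) The point $y$ lies on a maximal free segment contained in $V_k$. Each of the two directions of this segment either follows it or leaves $\calP$, so neither leads into $C$.

(c) Since $C$ is polygonal, such points see the frontier.
\end{proof}

If the set in (a) is a proper arc, we call its endpoints \emph{ends} of $C$. At stage $0$ we regard $s$ as the only end. The ends cut the frontier into \emph{chains}.

Let $D_k$ be the cell of stage $k$ that contains $t$, and let $W_k$ be its frontier. A \emph{window} of stage $k\ge1$ is a segment $up$ together with a \emph{parent} $y\in W_{k-1}$, such that $u$ is a vertex of $\calP$ in $D_{k-1}$ and $u$ lies on the free segment $yp$. A window of stage $k$ is contained in $V_k$.

\subsection{Subroutines}

We use the following results.
\begin{enumerate}
\item[(T1)] The vertical decomposition of $g$ disjoint simple polygonal chains with $N$ vertices can be computed in $O(N+g\log g)$ time \cite{Chan}.
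\item[(T2)] After linear preprocessing, ray shooting in a simple polygon \cite{HSu} and point location in a vertical decomposition \cite{Kirk} take logarithmic time.
\item[(T3)] Given vertical segments one by one in left-to-right order, the set of lines that meet all of them can be maintained in amortized constant time per segment \cite{ORourke}.
\item[(T4)] One face of an arrangement of $M$ segments has $O(M\alpha(M))$ edges \cite{EGS} and can be computed in $O(M\alpha^2(M)\log M)$ time \cite{AGR}.
\item[(T5)] In an arrangement of $O(g^2)$ segments, the faces that contain $O(g)$ given points have $O(g^2\log g)$ edges in total \cite{AEGS} and can be computed in $O(g^2\log^3g)$ time \cite{Wang}.
\end{enumerate}
Only Theorem~\ref{thm:many} and its corollary use (T5).

\section{The Main Scheme of the Algorithm}\label{sec:main}

\subsection{The Corridor Structure}\label{sec:corridor}

We apply the following construction to $\calP$ and to many of its subregions. Let $Q$ be a connected polygonal region in which at least one point is \emph{marked}. Let $N$ be the number of its vertices and marks, and let $g$ bound the number of its holes and marks.

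Draw vertical segments up and down from each vertex through the interior of $Q$. These \emph{diagonals} cut $Q$ into trapezoids, each with at most two diagonals on either side. In the dual graph, repeatedly delete leaves whose trapezoids contain no mark. What remains is the \emph{skeleton}. A diagonal that is not an edge of the skeleton cuts off a simple polygon without marks. We call the polygon a \emph{pocket} and the diagonal its \emph{mouth}.

A trapezoid of the skeleton is a \emph{junction} if it contains a mark or has degree at least three in the skeleton. There are $O(g)$ junctions, joined by $O(g)$ paths called \emph{corridors}. A corridor $K$ is given by its diagonals $e_0,\dots,e_r$ in order, where $r\ge0$. Its \emph{doors} are $e_0$ and $e_r$. If $r\ge1$, the trapezoids between the doors form, with their pockets, a simple polygon without marks. This polygon is bounded by the doors and two \emph{walls}, and every $e_i$ joins the two walls.

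The \emph{prefix} of $K$ at the door $e_0$ is the longest sequence $e_0,\dots,e_j$ that one nonvertical segment in $Q$ crosses in this order. Fix such a segment and call its line the \emph{witness}. The convex hull of the lower endpoints of $e_0,\dots,e_j$ is the \emph{floor} of the prefix. The convex hull of the upper endpoints is its \emph{ceiling}. The corridor is \emph{open} if $j=r$. There is likewise a prefix at $e_r$. By (T1)--(T3), all of this can be computed in $O(N+g\log N)$ time.

\subsection{Rooms and Their Schedule}

Construct the corridor structure of $\calP$ with marks $s$ and $t$. Cut each corridor greedily into \emph{runs}. If the prefix is $e_0,\dots,e_j$, the first run extends from $e_0$ to $e_{\min(j+1,r)}$, and we repeat with the rest of the corridor. By (T3) this takes $O(n)$ time in total.

A \emph{room} is a run or a junction, together with its pockets. Its \emph{spine} is the room without the pockets. A diagonal between two rooms is a \emph{gate}. There may be $\Theta(n)$ rooms, but only $O(h+1)$ of them are junction rooms. Rooms have two properties.
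\begin{enumerate}
\item[(R1)] Any two points of a spine are at link distance at most $3$. In a run, every trapezoid meets the witness segment.
\item[(R2)] A segment inside a corridor meets $O(1)$ runs, since only the last run can be crossed from gate to gate.
\end{enumerate}

\begin{lemma}\label{lem:graph}
In $O(n+h^2\log n)$ time we can build a graph $H$ on the rooms, with $O(n+h^2)$ edges, such that the following hold for an absolute constant $c$.
\begin{enumerate}
\item[(a)] If two rooms are adjacent in $H$, some free segment meets both spines.
\item[(b)] If a free segment meets two rooms, their distance in $H$ is at most $c$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:graph}.

At the start of stage $k\ge1$ we have the chains of $W_k$, each with the side on which $D_k$ lies. Every frontier edge is stored with a window $up$ of stage $k$ that contains it. The \emph{seed} of the edge is a room containing $u$. The only seed of stage $0$ is a room containing $s$. A room is \emph{active} in stage $k$ if it is within distance $2c$ of a seed in $H$.

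\begin{lemma}\label{lem:schedule}
\begin{enumerate}
\item[(a)] Every room that meets $\overline{D_k}\cap V_{k+1}$ is active in stage $k$.
\item[(b)] Every room is active in $O(1)$ stages.
\item[(c)] In each stage, every corridor has $O(1)$ active rooms.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A point of $\overline{D_k}\cap V_{k+1}$ sees a point of $W_k$, and that point is $s$ or lies on a stored window. Apply Lemma~\ref{lem:graph}(b) twice.

(b) Let $\delta(R)$ be the link distance from $s$ to the nearest point of the spine of $R$. Let $R$ be a seed of stage $k\ge1$, so that $R$ contains a point $u\in V_k\cap D_{k-1}$. A path from $s$ to $u$ meets the spine of $R$, so $\delta(R)\le k$. If $\delta(R)\le k-4$, the spine lies in $V_{k-1}$ by (R1). The cell of $u$ at stage $k-1$ is then confined to a pocket and cannot contain $t$. Hence $k-3\le\delta(R)\le k$. By (R1) and Lemma~\ref{lem:graph}(a), $\delta$ changes by at most $4$ along an edge of $H$. Every room $R'$ active in stage $k$ therefore has $\delta(R')=k\pm O(1)$.

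(c) Suppose that $a$ rooms of a corridor are active, and consider a minimum-link path from $s$ to the spine of the middle one. The path enters the corridor through a door and meets the spines of at least $\lfloor(a-1)/2\rfloor$ other active rooms on its way. By (R2) it uses $\Omega(a)-O(1)$ links after it meets the first of them. All these rooms have $\delta=k\pm O(1)$, so $a=O(1)$.
\end{proof}

\subsection{The Algorithm}

Stage $k$ either finds that $t\in V_{k+1}$ or computes $W_{k+1}$. It has three steps.

\paragraph{Step 1: forming the local domains.}
Find the active rooms by breadth-first search in $H$. Group them into \emph{blocks}, the components formed by rooms that share gates. An \emph{exit} of a block is a gate that it shares with an inactive room. By Lemma~\ref{lem:schedule}(a), an inactive room either lies in $D_k\setminus V_{k+1}$ or is disjoint from $\overline{D_k}$. The same is thus true of each exit, and in the first case we call the exit \emph{dark}.

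A \emph{local domain} of a block $U$ is the closure $Q$ of a component of $D_k\cap U$ that borders on $W_k$. Its \emph{source} is the part of its boundary on $W_k$. (For $k=0$, $Q$ is the block containing $s$, and the source is $\{s\}$.) The \emph{terminals} of $Q$ are $t$, if $t\in Q$, and the vertex from which each exit of $Q$ was drawn. A segment from a point of $D_k$ to the first point of $V_k$ on it lies in $\overline{D_k}\cap V_{k+1}$, so it avoids all exits. Hence the points of $D_k\cap V_{k+1}$ are exactly those points of $D_k$ that see the source within some local domain.

Suppose that $U$ has $\rho$ rooms. Then it has $O(\rho)$ holes and exits, and it touches $O(\rho)$ obstacles. By Observation~\ref{obs:cell}(a) it contains $O(\rho)$ ends. Its local domains therefore have $O(\rho)$ holes, ends, and terminals in total.

To construct them, assign each chain of $W_k$ to the block that contains the seed of any of its edges. Sort the ends along the boundary of $U$, and link the chains by the dark arcs between consecutive ends. Apply (T1) to the resulting cycles and to the boundary cycles of $U$ that carry no end. The local domains are the regions on the dark sides of the chains. The time is $O(\rho\log\rho)$ plus the size of $U$ and its chains.

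\paragraph{Step 2: illumination.}
Apply the next lemma to every local domain. Frontiers and ends of the components of $Q\setminus V_{k+1}$ are defined as for cells.

\begin{lemma}\label{lem:local}
Let $Q$ be a local domain with $N$ vertices and terminals, and with at most $g$ holes, ends, and terminals. In $O(N+g^2\log N)$ time we can
\begin{enumerate}
\item[(a)] decide which terminals lie in $V_{k+1}$, and find for each of these a source point that sees it;
\item[(b)] compute $O(g^2)$ windows of stage $k+1$ such that, for every component $C$ of $Q\setminus V_{k+1}$ containing a terminal, the windows cover the frontier of $C$ and every end of $C$ is an endpoint of a window.
\end{enumerate}
Each source point or parent is returned with a frontier edge containing it if $k\ge1$.
\end{lemma}

The proof is in Section~\ref{sec:prooflocal}.

If $t\in V_{k+1}$, we stop. We then have a point $y\in W_k$ that sees $t$. The frontier edge containing $y$ lies on a window, so $y$ sees the parent of that window, which lies on $W_{k-1}$. Continuing in this way, we obtain a path to $s$ with $k+1$ links. It is optimal because $t\notin V_k$.

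\paragraph{Step 3: tracing the new frontier.}
The next lemma extracts a frontier from the arrangement of the windows alone.

\begin{lemma}\label{lem:trace}
Let $X$ be $\calP$ or a local domain, and let $C$ be the component of $X\setminus V_{k+1}$ containing a point $z$. Suppose that $M$ given windows of stage $k+1$ cover the frontier of $C$, and that every end of $C$ is an endpoint of one of them. Let $F$ be the face of their arrangement that contains $z$, and put $L=\log(M+|F|)$. Let $\Pi$ be a path in $X$ from $z$ to $V_k$ that consists of $O(g)$ vertical segments and boundary arcs.

After $O((M+|F|)L)$ preprocessing of the windows and $F$, we can find a point of the frontier of $C$ in $O(gL)$ time, and list the whole frontier in $O(L)$ time per edge.
\end{lemma}
\begin{proof}
Sort the window endpoints that lie on $\partial X$ along $\partial X$. Build a structure for vertical ray shooting in $F$, and subdivide the edges of $F$ at the window endpoints. The windows lie in $V_{k+1}$, so $C\subseteq F$.

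Follow $\Pi$ to its first point outside $C$. On a vertical segment this is the first point of $\partial F$. On a boundary arc it is an end of $C$, and hence the first window endpoint. Each piece of $\Pi$ needs one query.

From this point, walk around $C$. At a corner between two frontier edges, the sector of $C$ is also a sector of $F$, so we take the next edge of $F$. At an end, an edge of $\partial X$ enters the current sector of $F$. We notice this because the end is a window endpoint. We then jump along $\partial X$ to the next window endpoint, which is the next end. There we resume in the sector of $F$ that contains the boundary edge by which we arrived.

The interior of $C$ is connected, so its boundary walks correspond to the components of its complement. Since $V_{k+1}$ is connected, a single walk contains the entire frontier.
\end{proof}

The union of $\partial X$ and the doors of its corridor structure is connected. A path $\Pi$ therefore exists with $g=O(h+1)$ for $X=\calP$, and with $g$ as in Lemma~\ref{lem:local} for a local domain. For $X=\calP$ we compute one such path from $t$ to $s$ in advance.

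Call a stage \emph{busy} if some junction room is active, and \emph{quiet} otherwise.

In a busy stage, apply (T4) and Lemma~\ref{lem:trace} with $X=\calP$, $z=t$, and all windows from Step 2. To check the hypothesis, note that $W_{k+1}\subseteq D_k$ by Observation~\ref{obs:cell}(c). Each edge of $W_{k+1}$ thus borders a component of $Q\setminus V_{k+1}$, for some local domain $Q$, that is contained in $D_{k+1}$. This component contains $t$ or reaches a dark exit. In both cases it contains a terminal, so Lemma~\ref{lem:local}(b) applies to it.

In a quiet stage, every block $U$ that meets $W_k$ is a piece of a corridor and has two exits. One exit meets $V_k$, because $V_k$ is connected and $s\notin U$. The other is dark, because $D_k$ is connected and $t\notin U$. Thus $U$ has one local domain $Q$, with one terminal $z$. A path in $D_k$ that enters and leaves $U$ can be shortcut along the dark exit. Hence $D_{k+1}$ arises from $D_k$ by replacing each $Q$ with the component of $Q\setminus V_{k+1}$ that contains $z$. We apply Lemma~\ref{lem:trace} to each local domain separately.

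In both cases we obtain $W_{k+1}$, together with a window for each of its edges.

\begin{lemma}\label{lem:time}
The algorithm runs in $O(n+h^2\alpha^2(h)\log h)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:schedule}(b), the searches in $H$ take $O(n+h^2)$ time in total, apart from reading the frontiers. The blocks of all stages have total size $O(n)$, and there are $O(h+1)$ busy stages.

Let $J(U)$ be the number of junction rooms in a block $U$. By Lemma~\ref{lem:schedule}(c), $U$ has $O(J(U)+1)$ rooms. Over all blocks of all stages, $\sum J(U)=O(h+1)$, and so $\sum J(U)^2=O(h^2+1)$.

If $J(U)=0$, then $g=O(1)$. Such a block yields $O(1)$ windows. Steps 1 and 2, and Step 3 in a quiet stage, take time linear in the size of the block and its chains. For the other blocks, Steps 1 and 2 take an additional $O(J(U)^2\log n)$ time.

A busy stage has $O(h+1)$ blocks. It therefore has $M=O(h+1+\sum_UJ(U)^2)$ windows, where the sum runs over the blocks of that stage. These numbers $M$ add up to $O(h^2+1)$. By (T4) and Lemma~\ref{lem:trace}, Step 3 takes $O(h^2\alpha^2(h)\log h+1)$ time over all busy stages, and the frontiers it produces have $O(h^2\alpha(h)+1)$ edges in total. A quiet stage produces $O(1)$ frontier edges per block. Hence all local domains together have size $O(n+h^2\alpha(h))$.

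Finally, $h^2\log n=O(n+h^2\log h)$, since either $h^2\le n/\log n$ or $\log n=O(\log h)$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a polygonal domain with $n$ vertices and $h$ holes, and two points in it, a minimum-link path between them can be computed deterministically in $O(n+h^2\alpha^2(h)\log h)$ time.
\end{theorem}

\subsection{Many Targets}

With several targets we keep more cells, chosen so that Step 3 can be done within each block.

\begin{theorem}\label{thm:many}
The link distances from $s$ to $m$ given points can be computed in $O(n+(h+m)^2\log^3(h+m))$ time. A minimum-link path to any of them can then be reported in time proportional to its number of links.
\end{theorem}
\begin{proof}
Put $\bar h=h+m$. Build the rooms with $s$ and all targets marked. There are $O(\bar h)$ junctions, and Lemma~\ref{lem:graph} holds with $\bar h$ in place of $h$. Let the terminals be the targets and the vertices from which the gates were drawn. Redefine $D_k$ as the union of the cells of stage $k$ that contain a terminal. All terminals lie in spines, so the proof of Lemma~\ref{lem:schedule} is unchanged. A local domain now receives all terminals of $D_k$ that it contains.

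Let $g$ be the number of rooms and targets in a block $U$. A cell in $D_k$ that meets $U$ contains a terminal in $U$, because it either lies in $U$ or contains an exit. Hence $O(g)$ such cells meet $U$. The contacts between these cells and the $O(g)$ obstacles touching $U$ form a simple planar bipartite graph, which has $O(g)$ edges. By Observation~\ref{obs:cell}(a), each edge accounts for at most two ends. So $U$ contains $O(g)$ ends, and Steps 1 and 2 proceed as before.

A component of $Q\setminus V_{k+1}$ with a terminal is part of $D_{k+1}$. A component without a terminal reaches no exit. It is therefore an entire cell, and is not part of $D_{k+1}$. In Step 3 we apply (T5) to the windows of $Q$ and the terminals that are still dark. We then apply Lemma~\ref{lem:trace} with $X=Q$ to each of these terminals, preprocessing all faces together and listing each frontier only once. This takes $O(g^2\log^3g)$ time and produces $O(g^2\log g)$ frontier edges.

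Blocks without junction rooms have $g=O(1)$. Over all other blocks of all stages, $\sum g=O(\bar h)$. The time bound follows as in Lemma~\ref{lem:time}. Paths are reported by following parents.
\end{proof}

\begin{corollary}\label{cor:all}
The link distances from $s$ to all vertices of $\calP$ can be computed in $O((n^{3/2}+nh)\log^3n)$ time, with paths reported as in Theorem~\ref{thm:many}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:many} to batches of $b=h+\lceil\sqrt n\,\rceil$ vertices. Each of the $O(n/b)$ batches takes $O(b^2\log^3n)$ time.
\end{proof}

\section{The Algorithms for Processing Local Domains}\label{sec:local}

Let $Q$ be a region with a corridor structure, and let $N$ and $g$ be as in Section~\ref{sec:corridor}. We describe the case in which light travels from left to right and casts its shadow downward. The algorithm of Section~\ref{sec:prooflocal} is run four times, once for each choice of reflections in the coordinate axes.

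\subsection{Cross Tangents}

The first lemma says that a line that grazes a wall supports an entire floor, even if it does not get through the prefix.

\begin{lemma}\label{lem:support}
Let $e_0,\dots,e_j$ be a prefix, ordered from left to right. Suppose that a line $\ell$ meets $e_0,\dots,e_b$ and contains the lower endpoint of $e_i$, where $i\le b\le j$. If $b<j$, suppose also that $\ell$ passes strictly above $e_{b+1}$.
\begin{enumerate}
\item[(a)] The floor lies on or below $\ell$, and the lower endpoints of $e_{b+1},\dots,e_j$ lie strictly below $\ell$.
\item[(b)] If $\ell$ also contains the upper endpoint of some $e_{i'}$ with $i'<i$, then $b=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove if $b=j$. Otherwise the witness is on or above $\ell$ at $e_i$ and strictly below $\ell$ at $e_{b+1}$. It is therefore strictly below $\ell$ from $e_{b+1}$ onward, which gives (a). It is also strictly above $\ell$ to the left of $e_i$, so the hypothesis of (b) cannot hold.
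\end{proof}

Let $A$ be a ceiling or a single mark, and let $B$ be a floor or a single mark. The pair $(A,B)$ is \emph{admissible} if $A$ lies weakly to the left of $B$, or if $A$ and $B$ are the ceiling and floor of one prefix. There are $O(g^2)$ admissible pairs. The \emph{cross tangent} of the pair, if it exists, is the line of minimum slope that has $A$ on or above it and $B$ on or below it. Comparing slopes gives the following.

\begin{observation}\label{obs:tangent}
Suppose that $A$ lies on or above $\ell$ and $B$ lies on or below $\ell$. If $\ell$ contains points $v\in A$ and $u\in B$ with $v$ strictly to the left of $u$, then $\ell$ is the cross tangent of $(A,B)$.
\end{observation}

We use a simultaneous binary search in the manner of Overmars and van Leeuwen \cite{OvL}.

\begin{lemma}\label{lem:search}
Let $f$ be a nonincreasing piecewise linear function with $O(N)$ breakpoints, stored in an array. Let $(\mu_i,\beta_i)$ be a sequence of $O(N)$ points, nondecreasing in both coordinates and stored in an array or a balanced tree. The first $i$ with $\beta_i\ge f(\mu_i)$ can be found in $O(\log N)$ time. The same holds for strict inequality.
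\end{lemma}
\begin{proof}
The condition is monotone in $i$. Compare the current point $(\mu,\beta)$ of the search with the median remaining breakpoint $(\mu',\beta')$. If $\mu\ge\mu'$ and $\beta\ge\beta'$, the condition holds at the current point. If $\mu\le\mu'$ and $\beta<\beta'$, it fails there. In these cases the search in the sequence advances by one step.

If $\mu>\mu'$ and $\beta<\beta'$, the condition fails whenever $\mu_i\le\mu'$. If $\mu<\mu'$ and $\beta\ge\beta'$, it holds whenever $\mu_i\ge\mu'$. In these cases we discard half of the breakpoints. When one linear piece remains, we finish by an ordinary search. The strict case is analogous.
\end{proof}

All cross tangents can be computed in $O(N+g^2\log N)$ time. For the ceiling and floor of one prefix, use (T3). Otherwise put the origin on a vertical line that separates $A$ from $B$. A line with slope $\mu$ and intercept $\beta$ has $B$ on or below it and $A$ on or above it if and only if
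\[ f_B(\mu):=\max_{(\xi,\eta)\in B}(\eta-\mu\xi)\ \le\ \beta\ \le\ \min_{(\xi,\eta)\in A}(\eta-\mu\xi)=:f_A(\mu). \]
Here $f_B$ is nonincreasing and $f_A$ is nondecreasing. Lemma~\ref{lem:search} finds the piece of $f_A$ on which $f_B\le f_A$ first holds, and a binary search on $f_B$ finds the slope.

\subsection{Fans of Rays}

We use two kinds of rays. A \emph{closed} ray continues as long as it stays in $Q$, so it may graze the boundary. A \emph{lowered} ray is translated downward by an infinitesimal amount, so it stops at a boundary point that touches it from below.

Fix a floor or mark $B$. Take distinct lines that support $B$ from above, and on each of them start a ray at a point of $B$. If the rays all point to the right or all point to the left, we call them a \emph{fan}. Two of the lines cross weakly between their points of contact with $B$. Hence, beyond their starting points, the rays of a fan are disjoint and diverge, and their vertical order is determined by their slopes.

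\begin{lemma}\label{lem:fan}
Consider a fan of $O(g)$ rays, all closed or all lowered. Suppose that each has been advanced to a door strictly beyond its starting point. In $O(g\log N)$ time we can find the last door that each ray crosses, and all further doors crossed by at least one ray.
\end{lemma}
\begin{proof}
Say the rays point to the right. Visit the doors from left to right. At each door, keep the rays that cross it in a balanced tree ordered by slope, and thus by height.

Behind the door lies a corridor or a junction. A ray reaches the far door of a corridor if and only if the corridor is open and the ray passes between its floor and ceiling. Put the origin on the current door. Each of these two conditions then compares the intercept of the ray with a nonincreasing function of its slope. By Lemma~\ref{lem:search}, the rays that pass form an interval, which we find in $O(\log N)$ time. In a junction, the rays that reach a given door also form an interval, which we find by ordinary search. At most two rays pass through the endpoints of a door. For these we decide separately, in constant time, which trapezoid they enter next, if any.

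Split off the intervals and hand them to the next doors. The remaining rays have crossed their last door. A door receives at most two intervals. If it receives two, they come from doors one above the other on the same trapezoid, so they do not interleave and can be concatenated. Rays for which this door is the first are inserted one at a time. Each door costs $O(\log N)$ time, and each ray is inserted once and dropped once.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:prooflocal}

Mark the ends and the terminals of $Q$ and build its corridor structure. Preprocess each corridor, and each pocket attached to a junction, for ray shooting. Call a boundary point \emph{dark} if it is not in the source. A wall, or the boundary of a pocket, contains no end. It is therefore entirely dark or entirely in the source.

\paragraph{The algorithm.}
\begin{enumerate}
\item Compute the cross tangent $\ell$ of every admissible pair $(A,B)$, and let $u$ be the rightmost point of $B$ on $\ell$. Discard the pair unless $\ell$ is standard and one of the following holds.
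\begin{itemize}
\item $B$ is a single terminal.
\item $B$ is the floor of a prefix $e_0,\dots,e_j$ that runs from left to right, $u$ is a dark vertex of $\calP$ at which the boundary touches $\ell$ from below, and $\ell$ meets all diagonals of the prefix from $e_0$ to $u$.
\end{itemize}
For each terminal in the interior of $Q$, add one arbitrary standard line through it. Remove duplicate lines for each $B$.
\item Trace a closed ray to the left from $u$ along each remaining line. \emph{Accept} the line if the ray ends on the source, at a point $y$. For $k=0$, use only pairs with $A=\{s\}$, and accept if the ray enters a trapezoid containing $s$. In that case $y=s$.
\item If an accepted line belongs to a terminal, report the terminal and $y$. If it belongs to a floor, trace the lowered ray to the right from $u$. Let $p$ be the point of $\ell$ at which it stops. If $p\ne u$, output the window $up$ with parent $y$.
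\end{enumerate}

\paragraph{Running time.}
The last condition in item 1 can be tested in $O(\log N)$ time. The floor lies on or below $\ell$, so only points of the ceiling can obstruct $\ell$. The witness is on or above $\ell$ at $u$, so the points of the ceiling strictly below $\ell$ all lie on the same side of $u$. We find one by binary search, if there is one, and check that it lies to the right of $u$.

For a fixed $B$, the rays of item 2 form a fan, and so do those of item 3. A leftward ray reaches $e_0$ by item 1, or it starts in a junction. A lowered ray is advanced to its first door by one ray-shooting query. So Lemma~\ref{lem:fan} applies. A lowered ray is then finished by one more query.

It remains to decide, for $k\ge1$, whether a closed ray ends on the source after its last door. If it ends on that door or in a junction, this takes constant time. Otherwise it ends in a corridor or in a pocket of a junction. Suppose that it ends on the source. Then the boundary of that pocket, or one wall of that corridor, lies in the source, and by Observation~\ref{obs:cell}(b) the ray cannot graze it. In the pocket the ray thus grazes nothing. In the corridor it grazes only the other wall, and always on the same side. Hence one of its two infinitesimal vertical translates, shot from the mouth or door, hits the source at the same point. Conversely, if a translate hits the source, so does the closed ray, since $Q$ and the source are closed. Two queries therefore decide the question and return $y$ with its frontier edge.

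There are $O(g)$ fans of $O(g)$ rays each, so the total time is $O(N+g^2\log N)$. By construction, every output segment is a window of stage $k+1$, and every reported terminal lies in $V_{k+1}$. We show that nothing is missed.

\paragraph{Every frontier edge is covered.}
Let $C$ be a component of $Q\setminus V_{k+1}$ that contains a terminal. Let $q$ be an interior point of a frontier edge of $C$. By Observation~\ref{obs:cell}(c), $q\in D_k$. So $q$ sees a source point $y$ along a segment whose other points lie in $D_k$. The maximal free segment containing $yq$ lies in $V_{k+1}$ and cannot enter $C$. It therefore runs along the frontier edge, and its line $\ell$ is standard. After reflections, $y$ is to the left of $q$ and $C$ lies just below $q$.

Call an interior point of $yq$ a \emph{lower contact} if no half-disk below $\ell$ centered at that point lies in $Q$. Define \emph{upper contacts} likewise.

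There is a lower contact. Otherwise we could turn $yq$ about $y$ and illuminate points just below $q$. Let $u$ be the last lower contact. It is a dark vertex of $\calP$.

If $y$ is an end, put $v=y$. Otherwise we claim that there is an upper contact between $y$ and $u$. If there were none, we could turn the segment slightly about $u$, raising its left part. Both boundary edges at $y$ are frontier edges and the segment runs along neither, so the left part would still end on the source. The right part would illuminate points just below $q$, a contradiction. In this case let $v$ be the first upper contact. It is a dark vertex as well.

Let $e_u$ be the diagonal going up from $u$. If $v\neq y$, let $e_v$ be the diagonal going down from $v$. The segment $yq$ crosses these diagonals. Let the lowered ray from $u$ stop at $p$. Then $q\in up$ by the choice of $u$. We use the following fact.

\begin{quote}
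$(*)$ The segment $up$ cannot stay in one corridor and end on the wall that contains $u$. Nor can it lie in a pocket with mouth $e_u$.
\end{quote}

Indeed, the lowered segment would then cut that simple polygon in two. The upper part contains $e_u$, and hence the doors or the mouth. The lower part is enclosed by $up$ and an arc of the boundary of $Q$, and it contains no terminal. Since $up\subseteq V_{k+1}$, the lower part would contain all of $C$, a contradiction.

The diagonal $e_u$ is not a mouth. By $(*)$ its pocket cannot lie to the right. If the pocket lay to the left, it would contain $y$. But it contains no mark, and its boundary is dark because it contains $u$. For the same reason, $e_v$ is not the mouth of a pocket to its left. Nor is it the mouth of a pocket to its right, since $e_u$ would then be a mouth too.

So $e_u$ belongs to a corridor $K$. Consider the passage of $yp$ through $K$ that contains $u$, and number the diagonals of $K$ in the direction of travel. This passage begins at the door $e_0$. Otherwise $y$ lies on a wall of $K$ and is not an end. Then $e_v$ belongs to the same passage, so $v$ and $u$ lie on opposite walls. Both walls are then dark, a contradiction.

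Let $e_0,\dots,e_j$ be the prefix, let $B$ be its floor, and let $e_0,\dots,e_b$ be the diagonals that $yp$ meets in this passage. By $(*)$, $\ell$ contains no lower endpoint of these diagonals after $u$. Also by $(*)$, if $b<j$ then $\ell$ passes strictly above $e_{b+1}$, since otherwise the lowered ray would either cross $e_{b+1}$ or stop on the lower wall. By Lemma~\ref{lem:support}(a), $B$ lies on or below $\ell$, and $u$ is its rightmost point on $\ell$.

Next we find a set $A$ that contains $v$, lies on or above $\ell$, and forms an admissible pair with $B$. There are three cases.
\begin{enumerate}
\item If $v=y$, take $A=\{y\}$. It lies weakly to the left of $e_0$.
\item If $e_v$ belongs to the same passage as $e_u$, then $b=j$ by Lemma~\ref{lem:support}(b). So $\ell$ meets the whole prefix, and we take its ceiling.
\item Otherwise $e_v$ belongs to an earlier passage, through a corridor $K'$, which the segment leaves by a door $d$. Follow the segment backward from $d$. It contains the upper endpoint $v$ of $e_v$. By Observation~\ref{obs:cell}(b), the closed ray in this direction ends at $y$. It does not end on the upper wall of $K'$, because that wall contains $v$ and is dark. So it either meets the whole prefix of $K'$ at $d$, or passes strictly below the first diagonal of that prefix that it misses. By Lemma~\ref{lem:support}(a), reflected in both axes, the ceiling $A$ of this prefix lies on or above $\ell$. It contains $v$ and lies weakly to the left of $B$.
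\end{enumerate}

By Observation~\ref{obs:tangent}, $\ell$ is the cross tangent of $(A,B)$. It passes the tests of item 1 and is accepted in item 2. Thus the window $up$, which contains $q$, is output. The windows are closed and finite in number, so they cover the frontier of $C$.

Now let $w$ be an end of $C$. Among the windows just found for points $q$ of the frontier edge at $w$, one contains points arbitrarily close to $w$, and hence $w$ itself. At every interior point of this window there is a half-disk in $Q$ on the side of $C$. By Observation~\ref{obs:cell}(b), a boundary edge leaves $w$ on that side, at an angle less than $\pi$ with the frontier edge. So $w$ is an endpoint of the window. This proves part (b).

\paragraph{Every lit terminal is reported.}
Let $z\in V_{k+1}$ be a terminal of $Q$. The directions in which $z$ sees the source form a nonempty closed set. If this set is the whole circle, the extra line of item 1 is accepted. Otherwise take a boundary direction of the set, in which $z$ sees a source point $y$. Then either $y$ is an end, or the segment $yz$ has a contact on a side toward which it cannot be turned about $z$.

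Reflect so that $y$ is to the left of $z$ and the contact, if needed, is an upper one. Define $v$ as before. Since $z$ is marked, it lies in no pocket. Hence, if $v\ne y$, the diagonal $e_v$ is not a mouth, and the segment leaves its corridor through a door on the way to $z$. Case 1 or case 3 above applies with $u=z$ and $B=\{z\}$. So the line of $yz$ is a cross tangent and is accepted. This proves part (a). \qed

\subsection{Proof of Lemma~\ref{lem:graph}}\label{sec:graph}

Use the corridor structure of $\calP$. First join any two rooms that share a gate. Next, consider an open corridor $K$, and let $B$ be the floor of its prefix at the left door. Take those cross tangents of pairs $(A,B)$ that meet all diagonals of $K$, which is tested by binary search on the ceiling. Trace closed rays along them from $B$ in both directions, using Lemma~\ref{lem:fan}. Choose one junction room $R_K$ at a door of $K$, and join it to every junction room that has a door crossed by one of the rays.

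Each open corridor costs $O((h+1)\log n)$ time and adds $O(h+1)$ edges. Property (a) holds by construction, because gates lie in spines.

For (b), rooms with a common point are at distance $O(1)$ in $H$. It is therefore enough to bound the distance between rooms containing the endpoints of a free segment $\sigma$. If $\sigma$ is vertical, it lies in one trapezoid or along the diagonals of one vertex. If $\sigma$ passes entirely through at most one corridor, it meets $O(1)$ rooms by (R2). In both cases we are done.

Otherwise let $K_1,\dots,K_a$, with $a\ge2$, be the corridors that $\sigma$ passes through entirely, from left to right. Among the lines that meet all their diagonals, let $\ell$ have minimum slope. Between the first and the last of these diagonals, $\ell$ runs through the same trapezoids as $\sigma$. By minimality, $\ell$ contains an upper endpoint $v$ of one of the diagonals and a lower endpoint $u$ of a later one. Let $A$ be the ceiling containing $v$, and let $B$ be the floor, of $K_i$ say, containing $u$. The pair $(A,B)$ is admissible, and $\ell$ is its cross tangent by Observation~\ref{obs:tangent}.

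Thus $R_{K_i}$ is equal or adjacent to the junction room at the left door of $K_1$, and also to the one at the right door of $K_a$. By (R2), the endpoints of $\sigma$ lie within distance $O(1)$ of these two rooms. \qed

\section{Conclusions}\label{sec:end}

A minimum-link path with unrestricted orientations can be found in time linear in $n$ and nearly quadratic in $h$. The factor $\alpha^2(h)$ enters only through the single-face subroutine (T4). The rest of the analysis gives $O(n+h^2\alpha(h)\log h)$. We do not know whether $O(n+h^2)$ is possible.

Our algorithms need the targets in advance. It remains open whether $O(n+h^2\operatorname{polylog}h)$ preprocessing suffices for fast link distance queries from a fixed source to arbitrary points. It is also open whether the distances to all vertices can be found within that time.

\end{document}
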